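\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\ba}{\mathbf{a}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\LARGE The correlation measure of random binary sequences at all orders: Limit theory and sharp constants
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study the Mauduit--S\'ark\"ozy correlation measure $C_k$ of order $k$ of a uniformly random binary sequence of length $N$. Alon, Kohayakawa, Mauduit, Moreira and R\"odl determined its size up to a constant factor for $k\le N/4$ and asked for its limiting distribution. For fixed $k$, Schmidt proved a law of large numbers.

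We show that $C_k$ has Gumbel fluctuations, with explicit centring and scaling, for every sequence of orders $2\le k=o(N)$. This range cannot be enlarged. We also find the leading constant simultaneously for all orders with $N-k\to\infty$. The formula $C_k\sim(2N\log\binom N{k-1})^{1/2}$ holds exactly when $k=o(N)$, and a one-dimensional minimization replaces it for larger $k$. In particular, $\max_kC_k/N\to\log2/\log(2+\sqrt3)$ almost surely. The main tool is a decoupling theorem for rare events, obtained by counting linear relations between shifted products of the sequence.
\end{abstract}

\textit{Keywords:} correlation measure, pseudorandom sequences, scan statistic, Gumbel law, Poisson approximation, weight enumerator\\[0.1cm]

\textit{AMS classification numbers:} Primary 11K45, 60G70, Secondary 60C05, 60F15.

\section{Introduction}

Let $Y_1,Y_2,\ldots$ be independent and uniformly distributed on $\{-1,1\}$. For $2\le k\le N$, the correlation measure of order $k$ of the first $N$ terms is
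\begin{equation}\label{eq:def}
C_k\equiv C_k(N):=\max\left|\sum_{n=1}^MY_{n+d_1}\cdots Y_{n+d_k}\right|,
\end{equation}
where the maximum runs over all integers $0\le d_1<\dots<d_k$ and $M\ge1$ with $M+d_k\le N$. This quantity was introduced by \citet{MS}. It is large when some stretch of the sequence approximately obeys a linear recurrence modulo $2$ with $k$ terms. It has become a standard measure of pseudorandomness \citep[see][]{Win}, and it gives lower bounds on the linear complexity \citep{BW}.

A constructed sequence is judged by comparing its correlation measure with that of a random one, so the random case has to be understood first. \citet{AKMMR} found the order of magnitude of $C_k$ for $k\le N/4$, and their Problem 33 asks to investigate its limiting distribution. \citet{Sch17} found the leading constant for fixed $k$. Two questions remained: what is the constant when $k$ grows with $N$, and how does $C_k$ fluctuate? We answer the first for all orders with $N-k\to\infty$ and the second for all $k=o(N)$.

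\subsection{Methodology}

We treat \eqref{eq:def} as a scan statistic. Each of the $\binom{N-1}{k-1}$ lag patterns produces a simple random walk, and each walk is scanned over all time windows. Wide patterns are more numerous, but their walks are shorter. This trade-off is captured by
\begin{equation}\label{eq:phi}
\varphi_\kappa(\mu):=\log\cosh\mu-\kappa\log(\cosh\mu-1),\qquad c(\kappa):=\min_{\mu>0}\frac{\varphi_\kappa(\mu)}{\mu},\qquad 0<\kappa<1.
\end{equation}
We write $\lambda=\lambda(\kappa)$ for the minimizer and put
\begin{equation}\label{eq:gamma}
\kappa:=\frac{k-1}N,\qquad\gamma\equiv\gamma_{N,k}:=Nc(\kappa).
\end{equation}
A union bound shows that $C_k$ rarely exceeds $\gamma$ by much.

The difficulty is the dependence between the walks, which are all built from the same $N$ signs. We measure it by the weight enumerator of the binary code formed by the relations between the steps of several walks. A martingale argument gives a crude bound on this enumerator for every tuple of distinct patterns. Averaging over the patterns shows that relations with fewer than $k$ terms are negligible. The remaining part of the enumerator vanishes to order $k$ at zero, and this turns the crude bound into a very small one whenever $k/N$ is small. For $k$ proportional to $N$ we use instead that a polynomial over $\F_2$ has few divisors.

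\subsection{Overview of the results}

For every sequence $2\le k=o(N)$ we prove in Theorem \ref{thm:gumbel} that
\[
\lambda(C_k-\gamma)+\log\frac{\lambda\sqrt{2\pi N}}8
\]
converges in distribution to the standard Gumbel law. Theorem \ref{thm:lln} states that $C_k/\gamma\to1$ almost surely, uniformly over all $k$ with $N-k\to\infty$. It follows that $C_k\sim(2N\log\binom N{k-1})^{1/2}$ if and only if $k=o(N)$, and that the largest of all correlation measures is asymptotic to $0.5263\ldots\cdot N$ (Corollary \ref{cor:lln}). We do not determine the fluctuations when $k$ is proportional to $N$.

\subsection{Computation}

Evaluating \eqref{eq:def} by enumeration takes about $N\binom{N-1}{k-1}$ steps, so direct simulation is limited to very small $k$. The constants $\lambda$ and $\gamma$, on the other hand, come from the unique zero of an explicit increasing function (Appendix \ref{app}) and can be found by bisection. They yield asymptotically exact critical values when $k=o(N)$. By Proposition \ref{prop:tail} they also yield conservative ones for every $N$ and $k$.

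\subsection{Literature review and relation to earlier work}

The typical size of $C_k$ was first studied by \citet{CMS}. \citet[Thm.~2]{AKMMR} proved that, with probability tending to one,
\[
\frac25\sqrt{N\log\binom Nk}<C_k<\frac74\sqrt{N\log\binom Nk}\qquad\text{for all }2\le k\le N/4.
\]
\citet[Thms.~1.1 and 1.2]{Sch17} lowered the upper bound to $(1+\epsilon)(2N\log\binom N{k-1})^{1/2}$ for all $k$, and showed that it is almost surely attained for fixed $k$. This solves the correlation part of Problem 33 as literally stated, with a degenerate limit. His lower bound uses the bounded differences inequality. That inequality controls $C_k$ only on the scale $k\sqrt N$, which exceeds the typical value of $C_k$ once $k\gg\log N$. Theorem \ref{thm:lln} makes the bounds of both papers sharp at every order they cover with $N-k\to\infty$. The parts of Problem 33 on the well-distribution and normality measures were solved by \citet{Ai13,Ai14}.

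To our knowledge, no non-degenerate limit law was known for $C_k$, even for $k=2$. The closest result concerns the peak sidelobe level, where $k=2$ and only complete sums are admitted. Its leading constant is due to \citet{Sch14}, after work of \citet{ALS}, and a Gumbel law for it is given in \citet[Thm.~1.6]{PSL}. General Gaussian approximations for maxima \citep{CCK,Koi} need the logarithm of the number of statistics to be at most a small power of $N$. Here it is of order $k\log(N/k)$ and may be almost as large as $N$.

Several steps below use classical techniques. The truncated second moment method is the usual one for the random energy model of \citet{Der}. Factorial moments are a standard route to Poisson limits in such models \citep[e.g.][]{BCMN}. Test functions with compactly supported Fourier transform come from the theory of local limit theorems \citep{Sto,Bre}. The use of H\"older's inequality in Lemma \ref{lem:cubic} is familiar from Novikov's criterion. Counting the divisors of a polynomial goes back at least to the work of \citet{Kas} on shortened cyclic codes. Pairwise independent sums, which we need only for $k$ close to $N$, are also the basis of the lower bound of \citet{AKMMR}.

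\section{Theory}

Section \ref{sec:setting} fixes the notation. The limit law is stated in Section \ref{sec:limit}, and the results that cover all orders in Section \ref{sec:all}. Logarithms are natural.

\subsection{Setting and notation}\label{sec:setting}

Besides \eqref{eq:phi} and \eqref{eq:gamma} we use
\[
\ell:=k-1,\qquad q:=\ell\log(1/\kappa),\qquad\psi:=N\varphi_\kappa .
\]
If $\kappa\to0$, then $q\to\infty$ and $q\sim\log\binom N\ell$. The following calculus facts are proved in Appendix \ref{app}.

\begin{lem}\label{lem:calc}~
\begin{itemize}
\item[(a)] The minimizer $\lambda$ is unique, and $\lambda$ and $c$ are continuous in $\kappa$. We have $\psi(\lambda)=\lambda\gamma$, $\psi'(\lambda)=\gamma$, $0<c(\kappa)<\min\{\lambda,1-\kappa\}$ and $\lambda^2>2\kappa$.
\item[(b)] As $\kappa\to0$ we have $\lambda\sim c(\kappa)\sim\sqrt{2\kappa\log(1/\kappa)}$. As $\kappa\to1$ we have $c(\kappa)\sim1-\kappa$.
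\item[(c)] For each $\delta\in(0,1)$ there is $\beta\ge1$ such that $1/\beta\le\varphi_\kappa''\le\beta$ on $[\lambda/2,\lambda]$ whenever $\kappa\le1-\delta$.
\item[(d)] With $H(\kappa):=-\kappa\log\kappa-(1-\kappa)\log(1-\kappa)$ we have $c(\kappa)^2\le2(1-\kappa)H(\kappa)$. The maximum of $c$ is $c_*:=\log2/\log(2+\sqrt3)$, attained at $\kappa=1/2-c_*/\sqrt3$.
\end{itemize}
\end{lem}

A \emph{pattern} is a set $D\subset\{0,\ldots,N-1\}$ with $0\in D$ and $|D|=k$. The set of patterns is $\cD$. Put $s_D:=\max D$, $L_D:=N-s_D$ and
\[
X_j^D:=\prod_{d\in D}Y_{j+d}\quad(1\le j\le L_D),\qquad S_j^D:=X^D_1+\dots+X_j^D,\qquad S^D:=S^D_{L_D}.
\]
Then
\[
C_k=\max_{D\in\cD}R^D,\qquad\text{where}\qquad R^D:=\max_{0\le i\le j\le L_D}|S_j^D-S_i^D|.
\]

We identify a finite set $a$ of non-negative integers with the polynomial $\sum_{j\in a}x^j\in\F_2[x]$. Sums and products of sets are taken in this ring. Writing $Y^a:=\prod_{n\in a}Y_n$, we have
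\begin{equation}\label{eq:char}
\prod_{j\in a}X_j^D=Y^{aD},\qquad a\subset\{1,\ldots,L_D\}.
\end{equation}
Since $\F_2[x]$ has no zero divisors, this product has mean zero unless $a$ is empty. Hence the $X_j^D$, $1\le j\le L_D$, are independent uniform signs. The same argument applies to the products over distinct translates of any non-empty finite set.

For $\mu>0$ let $p_\mu:=1-1/\cosh\mu$, and define the weights
\begin{equation}\label{eq:w}
w_\mu(D):=\E e^{\mu S^D-\psi(\mu)}=e^{-\psi(\mu)}(\cosh\mu)^{N-s_D}=p_\mu^\ell(1-p_\mu)^{s_D-\ell}.
\end{equation}
This is the probability that $\ell$ independent geometric variables on $\{1,2,\ldots\}$ with parameter $p_\mu$ equal the successive gaps of $D$. Let $\Sigma_\mu$ denote the sum of these variables. As $p_\mu\le\log\cosh\mu\le\mu^2/2$, we obtain
\begin{equation}\label{eq:wbound}
\sum_{D\in\cD}w_\mu(D)=\P[\Sigma_\mu<N]\le1,\qquad\max_{D\in\cD}w_\mu(D)\le\mu^{2\ell}.
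\end{equation}

\subsection{Limit theory}\label{sec:limit}

\begin{theorem}[Gumbel limit]\label{thm:gumbel}
Let $k=k(N)\ge2$ satisfy $k/N\to0$. Fix $x\in\R$ and put
\[
t:=\gamma+\frac1\lambda\left(x-\log\frac{\lambda\sqrt{2\pi N}}8\right).
\]
Then $\#\{D\in\cD:R^D\ge t\}$ converges in distribution to a Poisson variable with mean $e^{-x}$. Consequently
\[
\lim_{N\to\infty}\P\left[\lambda(C_k-\gamma)+\log\frac{\lambda\sqrt{2\pi N}}8\le x\right]=\exp(-e^{-x}).
\]
\end{theorem}

\begin{cor}[Fixed order]\label{cor:fixed}
For fixed $k\ge2$,
\[
\frac{C_k^2}{2N}-(k-1)\log N+\left(k-\frac12\right)\log\big((k-1)\log N\big)+\log\frac{\sqrt\pi}4
\]
converges in distribution to the standard Gumbel law.
\end{cor}

\begin{remark}
The condition $k/N\to0$ is necessary in Theorem \ref{thm:gumbel}. Without it, $\lambda>\sqrt{2\kappa}$ stays bounded away from zero along a subsequence. The normalized statistic takes values in a lattice of span $\lambda$, so it cannot have a continuous limit.
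\end{remark}

\subsection{Asymptotic size at all orders}\label{sec:all}

\begin{prop}\label{prop:tail}
For all $2\le k\le N$ and $x\ge0$ we have $\P[C_k\ge\gamma+x/\lambda]\le8e^{-x}$.
\end{prop}

\begin{theorem}[Uniform strong law]\label{thm:lln}
Let $m_N\to\infty$ arbitrarily slowly. Then, almost surely,
\[
\lim_{N\to\infty}\ \max_{2\le k\le N-m_N}\left|\frac{C_k(N)}{\gamma_{N,k}}-1\right|=0.
\]
\end{theorem}

Some restriction on $N-k$ is needed, since $C_{N-1}$ equals $1$ or $2$ with probability $1/2$ each.

\begin{cor}\label{cor:lln}
The following statements hold almost surely.
\begin{itemize}
\item[(a)] A sequence $k=k(N)$ with $2\le k\le N$ satisfies $C_k\sim\sqrt{2N\log\binom N{k-1}}$ if and only if $k/N\to0$.
\item[(b)] If $k/N\to\kappa_0\in(0,1)$, then $C_k/N\to c(\kappa_0)$.
\item[(c)] $\displaystyle\frac1N\max_{2\le k\le N}C_k\to\frac{\log2}{\log(2+\sqrt3)}=0.5263\ldots$
\end{itemize}
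\end{cor}

\section{Auxiliary results}

We first bound the range of a single walk. The constant $8$ will turn out to be asymptotically exact in our setting.

\begin{lem}\label{lem:range}
For $D\in\cD$ and $t>0$ we have $\P[R^D\ge t]\le8\,\P[S^D\ge t]$.
\end{lem}

Let $\cD^{(r)}$ be the set of tuples $\bD=(D_1,\ldots,D_r)$ of distinct patterns. A \emph{relation} of $\bD$ is a tuple $\ba=(a_1,\ldots,a_r)$ with $a_i\subset\{1,\ldots,L_{D_i}\}$ and $a_1D_1+\dots+a_rD_r=0$. Its weight is $|\ba|:=\sum_i|a_i|$, and the weight enumerator is
\[
A_\bD(\theta):=\sum_{\ba\text{ relation of }\bD}\theta^{|\ba|}.
\]
For a sign $X$ we have $e^{zX}=\cosh z\,(1+X\tanh z)$. Together with \eqref{eq:char} this gives, for complex $z_{ij}$ with $\cosh z_{ij}\neq0$,
\begin{equation}\label{eq:expand}
\E\exp\Big(\sum_{i,j}z_{ij}X_j^{D_i}\Big)=\prod_{i,j}\cosh z_{ij}\sum_{\ba\text{ relation of }\bD}\ \prod_{i=1}^r\prod_{j\in a_i}\tanh z_{ij}.
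\end{equation}
The empty relation contributes the value that independent walks would give. Thus $A_\bD-1$ measures the dependence.

\begin{lem}\label{lem:cubic}
For each $r\ge2$ there is a constant $K_r$ such that $A_\bD(\theta)\le\exp(K_rN\theta^3)$ for all $N$, $k$, $\bD\in\cD^{(r)}$ and $0<\theta\le1/4$.
\end{lem}

We will need $\theta$ of order $\lambda$. Then Lemma \ref{lem:cubic} alone gives $A_\bD(\theta)\to1$ only if $q=o(N^{1/3})$. The next theorem removes this restriction.

\begin{theorem}[Decoupling]\label{thm:dec}
For each $r\ge2$ there is $\kappa_r>0$ such that, whenever $\kappa\le\kappa_r$ and $0<\mu,\theta\le\kappa^{0.49}$,
\[
\sum_{\bD\in\cD^{(r)}}w_\mu(D_1)\cdots w_\mu(D_r)\,\big(A_\bD(\theta)-1\big)\le e^{-q/7}.
\]
\end{theorem}

For orders proportional to $N$ we can afford to lose a subexponential factor.

\begin{lem}\label{lem:div}
There are numbers $\tau_N=e^{o(N)}$ with the following property. For every $k$ and all real random variables $F_D$, $D\in\cD$, such that $F_D$ is a function of the vector $X^D$,
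\[
\Var\Big(\sum_DF_D\Big)\le\tau_N\sum_D\Var F_D.
\]
\end{lem}

Finally, let $\cG_n$ be the linear space of functions $g:\R^n\to\R$ which are $O(\prod_j(1+z_j^2)^{-1})$ and have the form
\begin{equation}\label{eq:fourier}
g(z)=\int e^{\mathrm i\langle\xi,z\rangle}G(\xi)\,\mathrm d\xi
\end{equation}
with $G$ continuous and compactly supported. The following approximation is standard.

\begin{lem}\label{lem:sandwich}
Let $h:\R^n\to\R$ be bounded, compactly supported and Riemann integrable. For each $\epsilon>0$ there are $g^\pm\in\cG_n$ with $g^-\le h\le g^+$ and $\int(g^+-g^-)\le\epsilon$.
\end{lem}

\section{Proofs}

\subsection{Proofs of the auxiliary results}

\begin{proof}[Proof of Lemma \ref{lem:range}]
We drop the superscript $D$. The processes $S_j-\min_{i\le j}S_i$ and $|S_j+\frac12|-\frac12$ have the same law. Indeed, both start at $0$, move by $\pm1$ with equal probabilities from any positive state, and move from $0$ to $0$ or $1$ with equal probabilities. The second process is at most $|S_j|$. Hence, by the reflection principle,
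\[
\P\Big[\max_{i\le j\le L}(S_j-S_i)\ge t\Big]\le\P\Big[\max_{j\le L}|S_j|\ge t\Big]\le4\,\P[S_L\ge t].
\]
The same bound holds for the walk $-S$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cubic}]
Write $\theta=\tanh\mu$, so that $0<\mu\le2\theta\le1/2$. Put $s_i:=s_{D_i}$, $L:=\sum_iL_{D_i}\le rN$ and $T:=\sum_iS^{D_i}$. By \eqref{eq:expand},
\[
A_\bD(\theta)=(\cosh\mu)^{-L}\,\E e^{\mu T}.
\]
We group the steps according to the last sign they contain:
\[
T=\sum_{n=1}^NY_nQ_n,\qquad Q_n:=Y_n\sum_{i:\,s_i<n}X^{D_i}_{n-s_i}.
\]
Here $Q_n$ depends only on $Y_1,\ldots,Y_{n-1}$. Let $V:=\sum_nQ_n^2$. Successive conditioning and $\cosh y\le e^{y^2/2}$ give $\E e^{uT-u^2V/2}\le1$ for all real $u$. We choose $u:=\mu/(1-\mu)\le2\mu$. Then H\"older's inequality yields
\begin{equation}\label{eq:holder}
\E e^{\mu T}=\E\Big[\big(e^{uT-u^2V/2}\big)^{1-\mu}\big(e^{uV/2}\big)^{\mu}\Big]\le\big(\E e^{uV/2}\big)^\mu .
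\end{equation}

Expanding the squares gives $V=L+2\sum_{i<j}U_{ij}$, where
\[
U_{ij}:=\sum_{\max\{s_i,s_j\}<n\le N}\ \prod_{d\in B_{ij}}Y_{n-d}
\]
and $B_{ij}$ is the symmetric difference of $\{s_i-d:d\in D_i\}$ and $\{s_j-d:d\in D_j\}$. Distinct patterns are not translates of each other, so $B_{ij}$ is non-empty. Therefore $U_{ij}$ is a sum of at most $N$ independent uniform signs. With $m:=\binom r2$, Jensen's inequality gives
\[
\E e^{uV/2}\le e^{uL/2}\max_{i<j}\E e^{umU_{ij}}\le\exp\left(\frac{uL}2+\frac{u^2m^2N}2\right).
\]
We insert this into \eqref{eq:holder} and use $\mu u/2\le\mu^2/2+\mu^3$ and $\log\cosh\mu\ge\mu^2/2-\mu^4/12$. The result is
\[
\log A_\bD(\theta)\le2L\mu^3+2m^2N\mu^3\le16(r+m^2)N\theta^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
We may assume $\theta=\kappa^{0.49}$ and $\kappa^{1/3}\le1/4$. We split the non-empty relations by weight.

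\emph{Weight greater than $\ell$.} Apply Lemma \ref{lem:cubic} at the larger argument $\kappa^{1/3}$, and recall that $N\kappa=\ell$. For every $\bD\in\cD^{(r)}$, these relations contribute at most
\[
\left(\frac\theta{\kappa^{1/3}}\right)^{\ell}A_\bD(\kappa^{1/3})\le\big(e^{K_r}\kappa^{0.15}\big)^\ell
\]
to $A_\bD(\theta)$. By \eqref{eq:wbound}, the same bound holds for the weighted sum over $\bD$.

\emph{Weight between $1$ and $\ell$.} Fix a tuple $\ba$ of subsets of $\{1,\ldots,N\}$ and an index $i$ with $a_i\ne\emptyset$. Once the patterns $D_j$, $j\ne i$, are given, at most one polynomial $D_i$ solves $\sum_ja_jD_j=0$. By \eqref{eq:wbound}, the sum of $\prod_jw_\mu(D_j)$ over the tuples $\bD$ having $\ba$ as a relation is therefore at most $\mu^{2\ell}\le\kappa^{0.98\ell}$. Moreover, summing over all tuples of subsets of $\{1,\ldots,N\}$,
\[
\sum_{|\ba|\le\ell}\theta^{|\ba|}\le\kappa^{-0.51\ell}\sum_{\ba}\kappa^{|\ba|}=\kappa^{-0.51\ell}(1+\kappa)^{rN}\le\big(e^r\kappa^{-0.51}\big)^\ell .
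\]
So these relations contribute at most $(e^r\kappa^{0.47})^\ell$ in total.

For small $\kappa$ we have $e^{K_r}\kappa^{0.15}+e^r\kappa^{0.47}\le\kappa^{1/7}$. The two contributions then add up to at most $\kappa^{\ell/7}=e^{-q/7}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:div}]
Let $\tau_N$ be the largest number of divisors of a non-zero polynomial in $\F_2[x]$ of degree at most $N$. Fix an integer $y\ge1$. There are fewer than $2^{y+1}$ irreducible polynomials of degree at most $y$, and each occurs with multiplicity at most $N$. There are at most $N/y$ irreducible factors of larger degree, counted with multiplicity. Hence $\tau_N\le(N+1)^{2^{y+1}}2^{N/y}$. As $y$ is arbitrary, $\tau_N=e^{o(N)}$.

By \eqref{eq:char}, the Walsh expansion of $F_D$ reads $F_D-\E F_D=\sum_{a\ne\emptyset}f_D(a)Y^{aD}$, with $\sum_{a\neq\emptyset}f_D(a)^2=\Var F_D$. A non-zero polynomial $v$ of degree at most $N$ has at most $\tau_N$ representations $v=aD$. Orthonormality of the $Y^v$ and the Cauchy--Schwarz inequality give
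\[
\Var\Big(\sum_DF_D\Big)=\sum_{v\ne0}\Big(\sum_{aD=v}f_D(a)\Big)^2\le\tau_N\sum_D\sum_{a\neq\emptyset}f_D(a)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sandwich}]
Choose smooth compactly supported functions $f^-\le h\le f^+$ with $\int(f^+-f^-)\le\epsilon/2$. Let $\chi$ be smooth, even, compactly supported and equal to one near the origin. Multiplying the Fourier transform of $f^\pm$ by $\chi(\cdot/K)$ gives functions $f_K^\pm\in\cG_n$, which converge to $f^\pm$ in Schwartz space as $K\to\infty$. The function
\[
g_0(z):=\prod_{j=1}^n\left(\frac{\sin^2z_j}{z_j^2}+\frac{\cos^2z_j}{(z_j+\pi/2)^2}\right)
\]
is built from Fej\'er kernels, so it lies in $\cG_n$. It is bounded below by a positive multiple of $\prod_j(1+z_j^2)^{-1}$. Given $\eta>0$, we thus have $|f_K^\pm-f^\pm|\le\eta g_0$ for large $K$. Take $g^\pm:=f_K^\pm\pm\eta g_0$ with $4\eta\int g_0\le\epsilon/2$.
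\end{proof}

\subsection{Proofs of Section \ref{sec:limit}}

In this subsection $\kappa\to0$, and $x$ and $t$ are as in Theorem \ref{thm:gumbel}. Put $\rho:=\lambda\sqrt{2\pi N}$ and $W:=\#\{D:R^D\ge t\}$. Lemma \ref{lem:calc} gives
\begin{equation}\label{eq:orders}
\lambda\to0,\qquad N\lambda^2\sim2Np_\lambda\sim\lambda t\sim2q,\qquad\ell=o(q),\qquad t-\gamma=o(\sqrt N).
\end{equation}
By \eqref{eq:w} and $\psi(\lambda)=\lambda\gamma$,
\begin{equation}\label{eq:norm}
e^{-\lambda t}(\cosh\lambda)^{L_D}=\tfrac18e^{-x}\rho\,w_\lambda(D).
\end{equation}
We write $\P_\lambda$ and $\E_\lambda$ for the law under which the steps of the walk in question are independent signs with mean $\tanh\lambda$. For a walk of length $L$, its density with respect to the uniform law is $e^{\lambda S_L}(\cosh\lambda)^{-L}$.

\begin{lem}\label{lem:mean}
We have $\limsup_{N\to\infty}\E W\le e^{-x}$.
\end{lem}

\begin{proof}
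By Lemma \ref{lem:range} and \eqref{eq:norm},
\[
\E W\le e^{-x}\rho\sum_Dw_\lambda(D)\,\E_\lambda\Big[e^{-\lambda(S^D-t)}\mathbf 1\{S^D\ge t\}\Big].
\]
Fix $\epsilon\in(0,1)$. The values of $S^D$ are spaced two apart, so the last expectation is at most
\[
\frac{\max_j\P_\lambda[S^D=j]}{1-e^{-2\lambda}}=\frac{1+o(1)}{\lambda\sqrt{2\pi L_D}},
\]
by Stirling's formula, uniformly over $s_D\le\epsilon N$. For the other patterns we bound the expectation by one. Their total weight is at most
\begin{equation}\label{eq:span}
\P[\Sigma_\lambda>\epsilon N]=\P\big[\mathrm{Bin}(\lfloor\epsilon N\rfloor,p_\lambda)<\ell\big]=O(1/q),
\end{equation}
by \eqref{eq:orders} and Chebyshev's inequality. Since $\rho=O(\sqrt q)$, we get $\limsup\E W\le e^{-x}(1-\epsilon)^{-1/2}$. Now let $\epsilon\to0$.
\end{proof}

For the matching lower bound we use only windows that omit $O(\lambda^{-2})$ steps at each end of a walk. Fix $\delta>0$ and an integer $J\ge1$, and put $b:=\lfloor\delta/\lambda^2\rfloor$. Then $b\to\infty$ and $b=o(N)$. Let $\cD':=\{D\in\cD:L_D\ge N/2\}$.

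For a vector $X$ of $L\ge N/2$ signs, define $Z(X)=(Z_0,\ldots,Z_{2J})$ by
\[
Z_0:=\lambda\Big(\sum_{n=1}^LX_n-t\Big),\qquad Z_j:=\lambda\sum_{n=(j-1)b+1}^{jb}X_n,\qquad Z_{J+j}:=\lambda\sum_{n=(j-1)b+1}^{jb}X_{L+1-n}
\]
for $1\le j\le J$. For $g:\R^{2J+1}\to\R$ and $D\in\cD'$ put
\[
F_D(g):=\sum_{\sigma=\pm1}e^{Z_0(\sigma X^D)}g\big(Z(\sigma X^D)\big).
\]
This is linear and monotone in $g$. Finally, let $\zeta$ be a vector of $2J$ independent $\mathcal N(\delta,\delta)$ variables, and put
\[
\Gamma(g):=\frac{e^{-x}}4\,\E\int_\R g(z_0,\zeta)\,\mathrm dz_0 .
\]
Thus $\Gamma$ is integration against a bounded density on $\R^{2J+1}$.

\begin{lem}\label{lem:moments}
For all $r\ge1$ and $g_1,\ldots,g_r\in\cG_{2J+1}$,
\[
\sum_{D_1,\ldots,D_r\in\cD'\text{ distinct}}\E\prod_{i=1}^rF_{D_i}(g_i)\longrightarrow\prod_{i=1}^r\Gamma(g_i).
\]
\end{lem}

\begin{proof}
\textit{Step (i): one pattern.} Let $g$ be as in \eqref{eq:fourier}. By symmetry and \eqref{eq:norm},
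\begin{equation}\label{eq:one}
\E F_D(g)=\tfrac14e^{-x}\,w_\lambda(D)\,\rho\,\E_\lambda g(Z).
\end{equation}
Write $L=L_D$, $Z=(Z_0,Z')$ and $\xi=(\xi_0,\xi')$. The substitution $\xi_0=v/(\lambda\sqrt N)$ gives
\[
\rho\,\E_\lambda g(Z)=\sqrt{2\pi}\iint G\Big(\frac v{\lambda\sqrt N},\xi'\Big)\,\E_\lambda\exp\Big(\mathrm iv\frac{S_L-t}{\sqrt N}+\mathrm i\langle\xi',Z'\rangle\Big)\,\mathrm dv\,\mathrm d\xi'.
\]
On the support of the integrand, $\xi'$ is bounded and $v/\sqrt N=O(\lambda)$. For large $N$ at least $N/4$ steps lie outside the $2J$ blocks. Each of them contributes to the characteristic function a factor of modulus
\[
\left(1-\frac{\sin^2(v/\sqrt N)}{\cosh^2\lambda}\right)^{1/2}\le e^{-v^2/(4N)}.
\]
So the integrand is $O(e^{-v^2/16})$, and $\rho\,\E_\lambda g(Z)$ is bounded uniformly over $D\in\cD'$.

Now let $L=L(N)$ be any sequence with $L\tanh\lambda-t=o(\sqrt N)$. Then $L\sim N$ by \eqref{eq:orders}. By the central limit theorem, $((S_L-t)/\sqrt N,Z')$ converges under $\P_\lambda$ to a standard normal variable together with an independent copy of $\zeta$. The independence holds because the blocks contribute only $O_\P(1/\lambda)=o_\P(\sqrt N)$ to $S_L$. Dominated convergence and Fourier inversion in $z_0$ yield
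\begin{equation}\label{eq:llt}
\rho\,\E_\lambda g(Z)\to2\pi\int G(0,\xi')\,\E e^{\mathrm i\langle\xi',\zeta\rangle}\,\mathrm d\xi'=\E\int g(z_0,\zeta)\,\mathrm dz_0 .
\end{equation}

Such lengths carry almost all of the weight $w_\lambda$. Indeed, $(N-\Sigma_\lambda)\tanh\lambda$ has mean $(N-\ell/p_\lambda)\tanh\lambda=\psi'(\lambda)=\gamma$. Its variance is at most $\ell\lambda^2/p_\lambda^2\sim2N\ell/q=o(N)$. Hence $(N-\Sigma_\lambda)\tanh\lambda-t=o_\P(\sqrt N)$. By \eqref{eq:span}, \eqref{eq:one}, \eqref{eq:llt} and bounded convergence,
\[
\sum_{D\in\cD'}\E F_D(g)\to\Gamma(g).
\]
We also have $\E F_D(g)=O(w_\lambda(D))$, and $\max_Dw_\lambda(D)\to0$ by \eqref{eq:wbound}. Tuples with a repeated pattern are therefore negligible, and
\begin{equation}\label{eq:prod}
\sum_{D_1,\ldots,D_r\in\cD'\text{ distinct}}\ \prod_{i=1}^r\E F_{D_i}(g_i)\to\prod_{i=1}^r\Gamma(g_i).
\end{equation}

\textit{Step (ii): several patterns.} Let $r\ge2$. By \eqref{eq:fourier},
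\[
F_D(g)=e^{-\lambda t}\sum_{\sigma=\pm1}\int G(\xi)e^{-\mathrm i\xi_0\lambda t}\exp\Big(\sum_{n=1}^{L_D}z_nX_n^D\Big)\,\mathrm d\xi .
\]
Here $z_n=\sigma\lambda(1+\mathrm i\xi_0+\mathrm i\xi_j)$ if step $n$ lies in the block defining $Z_j$, $j\ge1$, and $z_n=\sigma\lambda(1+\mathrm i\xi_0)$ otherwise. We have $|\cosh z_n|\le\cosh\lambda$. On the support of $G$ we also have $|z_n|=O(\lambda)$, so that $|\tanh z_n|\le\theta:=\kappa^{0.49}$ for large $N$ by Lemma \ref{lem:calc}(b).

We apply \eqref{eq:expand} under the $r$ integrals. The empty relation gives $\prod_i\E F_{D_i}(g_i)$. Using \eqref{eq:norm} for the others, we get
\[
\Big|\E\prod_iF_{D_i}(g_i)-\prod_i\E F_{D_i}(g_i)\Big|\le K\rho^r\,\big(A_\bD(\theta)-1\big)\prod_iw_\lambda(D_i),
\]
where $K$ depends only on $x$ and $g_1,\ldots,g_r$. By Theorem \ref{thm:dec}, these errors add up to $O(q^{r/2}e^{-q/7})=o(1)$. The claim now follows from \eqref{eq:prod}.
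\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gumbel}]
For $y\in\R^J$ let $M(y):=\max_{0\le j\le J}(-y_1-\dots-y_j)$. For $T>0$ define
\[
B:=\big\{z\in[-T,T]^{2J+1}:z_0+M(z_1,\ldots,z_J)+M(z_{J+1},\ldots,z_{2J})\ge0\big\}
\]
and $h(z):=e^{-z_0}\mathbf 1_B(z)$. Then $F_D(h)=\sum_\sigma\mathbf 1_B(Z(\sigma X^D))$.

If $Z(\sigma X^D)\in B$, then deleting some blocks at the two ends of $\sigma X^D$ leaves a window with sum at least $t$. Hence $R^D\ge t$. For large $N$ we have $\lambda t>T$, so this event also forces $\sigma S^D>0$, and it occurs for at most one $\sigma$. Thus $F_D(h)$ is an indicator, and
\[
W':=\sum_{D\in\cD'}F_D(h)\le W.
\]

The boundary of $B$ is a null set. So Lemma \ref{lem:sandwich} provides $g^-\le h\le g^+$ in $\cG_{2J+1}$ with $\Gamma(g^+-g^-)$ as small as we wish. Since $0\le F_D(h)\le F_D(g^+)$, telescoping gives
\[
0\le\prod_iF_{D_i}(g^+)-\prod_iF_{D_i}(h)\le\sum_jF_{D_j}(g^+-g^-)\prod_{i\ne j}F_{D_i}(g^+).
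\]
We take expectations, sum over distinct patterns and apply Lemma \ref{lem:moments}. This shows that, for each $r\ge1$, the $r$-th factorial moment of $W'$ converges to $\Gamma(h)^r$. Hence $W'$ converges in distribution to a Poisson variable with mean $\Gamma(h)$. Together with Lemma \ref{lem:mean}, the case $r=1$ gives
\[
\limsup_{N\to\infty}\P[W\ne W']\le\limsup_{N\to\infty}(\E W-\E W')\le e^{-x}-\Gamma(h).
\]

It remains to bring $\Gamma(h)$ arbitrarily close to $e^{-x}$. Integrating over $z_0$, we find
\[
\lim_{T\to\infty}\Gamma(h)=\tfrac14e^{-x}\big(\E e^{M(\zeta_1,\ldots,\zeta_J)}\big)^2.
\]
The variable $M(\zeta_1,\ldots,\zeta_J)$ is distributed as the maximum of a Brownian motion with drift $-1$ over the grid $\{0,\delta,\ldots,J\delta\}$. Take $\delta=2^{-n}$ and $J=n2^n$. As $n\to\infty$, these maxima increase to the overall supremum, which is exponentially distributed with rate $2$. Hence $\E e^M\to2$, as required.

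So $W$ has the stated Poisson limit, and $\P[C_k<t]=\P[W=0]\to\exp(-e^{-x})$. The limit is continuous in $x$, which proves the second statement.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
Put $y:=N\lambda^2/2\sim\ell\log N$. Since $N\lambda^4\to0$, Taylor expansion gives
\[
\psi(\lambda)=y+\ell\log(N/y)+o(1),\qquad\lambda\psi'(\lambda)=2y-2\ell+o(1).
\]
Both left-hand sides equal $\lambda\gamma$. Therefore
\[
\frac{\gamma^2}{2N}=\frac{(\lambda\gamma)^2}{4y}=y-2\ell+o(1)=\ell\log(N/y)+o(1).
\]
By Theorem \ref{thm:gumbel}, $U:=\lambda(C_k-\gamma)=O_\P(\log y)$. Hence
\[
\frac{C_k^2}{2N}=\frac{(\lambda\gamma+U)^2}{4y}=\ell\log(N/y)+U+o_\P(1).
\]
Now apply Theorem \ref{thm:gumbel}, noting that $\lambda\sqrt{2\pi N}/8=\sqrt{\pi y}/4$ and $\log y=\log(\ell\log N)+o(1)$.
\end{proof}

\subsection{Proofs of Section \ref{sec:all}}

\begin{proof}[Proof of Proposition \ref{prop:tail}]
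By Lemma \ref{lem:range}, Markov's inequality and $\psi(\lambda)=\lambda\gamma$, the probability is at most
\[
8\sum_D\E e^{\lambda S^D-\lambda\gamma-x}=8e^{-x}\sum_Dw_\lambda(D)\le8e^{-x}.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:lower}
Let $\epsilon,\delta\in(0,1)$. There is $\alpha>0$ such that, for all $N$ and $k$ with $\kappa\le1-\delta$ and with $\eta:=\exp(-\alpha Nc(\kappa)^2)$,
\[
\P[C_k<(1-\epsilon)\gamma]\le(\tau_N+3)\eta .
\]
If moreover $\kappa\le\kappa_2$ and $\lambda\le\kappa^{0.49}$, then this probability is at most $7\eta+e^{-q/7}$.
\end{lem}

\begin{proof}
Take $\beta$ from Lemma \ref{lem:calc}(c). Put $u:=\epsilon c(\kappa)/(4\beta)\le\lambda/4$, $\mu:=\lambda-u$ and $\nu:=\lambda-2u$. The function $\Delta(z):=\psi(z)-z\gamma$ satisfies $\Delta(\lambda)=\Delta'(\lambda)=0$. With $\alpha:=\epsilon^2/(32\beta^3)$, Taylor's formula gives
\[
\Delta(\mu)\ge\frac{Nu^2}{2\beta}=\log\frac1\eta,\qquad\Delta(\nu)\le2\beta Nu^2\le\epsilon u\gamma .
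\]
Define
\[
F_D:=e^{\mu S^D-\psi(\mu)}\,\mathbf 1\{(1-\epsilon)\gamma\le S^D\le\gamma\},\qquad V:=\sum_DF_D.
\]
Then $F_D\le e^{-\Delta(\mu)}\le\eta$ and $\E V\le1$. Hence $\sum_D\E F_D^2\le\eta$.

By \eqref{eq:wbound}, $1-\E V$ is the sum of three terms: the two tails removed by the indicator, and $\P[\Sigma_\mu\ge N]$. The tails satisfy
\begin{align*}
\sum_D\E\big[e^{\mu S^D-\psi(\mu)}\mathbf 1\{S^D>\gamma\}\big]&\le e^{\psi(\lambda)-\psi(\mu)-u\gamma}=e^{-\Delta(\mu)}\le\eta,\\
\sum_D\E\big[e^{\mu S^D-\psi(\mu)}\mathbf 1\{S^D<(1-\epsilon)\gamma\}\big]&\le e^{\psi(\nu)-\psi(\mu)+u(1-\epsilon)\gamma}=e^{\Delta(\nu)-\Delta(\mu)-\epsilon u\gamma}\le\eta .
\end{align*}
For $s\ge N$ we have
\[
\frac{\P[\Sigma_\mu=s]}{\P[\Sigma_\nu=s]}=e^{\psi(\nu)-\psi(\mu)}\left(\frac{\cosh\mu}{\cosh\nu}\right)^{N-s}\le e^{\psi(\nu)-\psi(\mu)}\le\eta,
\]
so the third term is at most $\eta$ as well. Thus $\E V\ge1-3\eta$.

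If $C_k<(1-\epsilon)\gamma$, then $V=0$, and $\P[V=0]\le\E(V-1)^2$. By Lemma \ref{lem:div},
\[
\E(V-1)^2=\Var V+(1-\E V)^2\le\tau_N\eta+3\eta .
\]
For the second bound, we drop the indicators in the off-diagonal terms of $\E V^2$. Then \eqref{eq:expand} and Theorem \ref{thm:dec} give
\[
\E V^2\le\eta+\sum_{\bD\in\cD^{(2)}}w_\mu(D_1)w_\mu(D_2)A_\bD(\tanh\mu)\le\eta+1+e^{-q/7}.
\]
Hence $\E(V-1)^2=\E V^2-2\E V+1\le7\eta+e^{-q/7}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Fix $\epsilon\in(0,1/2)$ and put $K:=2^{1+1/\epsilon}$. By Lemma \ref{lem:calc} we can choose $\delta\in(0,1/(eK)]$ such that $c(\kappa)\ge(1-\epsilon)(1-\kappa)$ for $\kappa\ge1-\delta$. We can also choose $\bar\kappa\in(0,\min\{\kappa_2,1/2\}]$ such that $\lambda\le\kappa^{0.49}$ and $Nc(\kappa)^2\ge q$ for $\kappa\le\bar\kappa$.

Let $E_{N,k}$ be the event $|C_k/\gamma-1|>\epsilon$. Since $\lambda>c(\kappa)$, Proposition \ref{prop:tail} gives
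\begin{equation}\label{eq:up}
\P[C_k>(1+\epsilon)\gamma]\le8\exp(-\epsilon Nc(\kappa)^2).
\end{equation}

\textit{Small orders.} For $\kappa\le\bar\kappa$, Lemma \ref{lem:lower} and \eqref{eq:up} give $\P[E_{N,k}]\le16\kappa^{\alpha'\ell}$ with $\alpha':=\min\{\alpha,\epsilon,1/7\}$. Treating $\ell\le\sqrt N$ and $\ell>\sqrt N$ separately, we see that these probabilities add up to $O(N^{-\alpha'/2})$. This is summable along $N_i:=\lceil(1+\epsilon)^i\rceil$. So almost surely, for all large $i$, none of the events $E_{N_i,k}$ with $\ell\le\bar\kappa N_i$ occurs.

Now let $N_i\le N\le N_{i+1}$ and $\ell\le\bar\kappa N/2$, so that $\ell\le\bar\kappa N_i$ for large $i$. Both $C_k(N)$ and
\[
\gamma_{N,k}=\min_{\mu>0}\frac{N\log\cosh\mu-\ell\log(\cosh\mu-1)}\mu
\]
are non-decreasing in $N$. At $N_i$ the minimizer is at most $1$, so the term $-\ell\log(\cosh\mu-1)$ is positive there. Using the same $\mu$ at $N_{i+1}$ gives $\gamma_{N_{i+1},k}\le(N_{i+1}/N_i)\gamma_{N_i,k}$. Almost surely, for all large $i$ and all these $N$ and $k$, we therefore have
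\[
(1-\epsilon)\frac{N_i}{N_{i+1}}\le\frac{C_k(N)}{\gamma_{N,k}}\le(1+\epsilon)\frac{N_{i+1}}{N_i}.
\]

\textit{Intermediate orders.} On $[\bar\kappa/2,1-\delta]$ the function $c$ is bounded away from zero. As $\tau_N=e^{o(N)}$, Lemma \ref{lem:lower} and \eqref{eq:up} show that $\P[E_{N,k}]$ is exponentially small in $N$, uniformly in this range. Almost surely, only finitely many of these events occur.

\textit{Large orders.} Let $m:=N-k+1=N(1-\kappa)$ satisfy $m_N\le m\le\delta N$. Then $C_k\le m$ and $(1-\epsilon)m\le\gamma\le m$, which gives $C_k/\gamma\le1/(1-\epsilon)$.

For the lower bound put $h:=\lceil\epsilon m\rceil$, $L:=m-h$ and $s:=N-L$. For large $N$ we have $h\ge4$ and $L\ge(1-2\epsilon)m$. Consider the sets obtained from $\{0,\ldots,s\}$ by deleting $h$ elements of $\{L,\ldots,s-1\}$. They are patterns with $L_D=L$, and there are $\binom{N-2L}h\ge(N/(2h))^h$ of them.

Modulo $x^L$, all these patterns equal the same invertible polynomial. Suppose that $aD=a'D'$ with $a,a'\subset\{1,\ldots,L\}$. Dividing by $x$ and reducing modulo $x^L$ gives $a=a'$. Hence $D=D'$ or $a=a'=\emptyset$. By \eqref{eq:char}, the vectors $X^D$ are therefore pairwise independent. Each equals $(1,\ldots,1)$ with probability $2^{-L}$. Chebyshev's inequality and $L\le h/\epsilon$ give
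\[
\P[C_k<L]\le2^L\left(\frac{2h}N\right)^h\le\left(\frac{Kh}N\right)^h\le\left(\frac{4K}N\right)^4,
\]
because $(Kh/N)^h$ decreases in $h$ for $h\le N/(eK)$. This is summable over $k$ and $N$. So almost surely, for all large $N$, we have $C_k\ge(1-2\epsilon)\gamma$ throughout this range.

The three ranges cover all $2\le k\le N-m_N$. Letting $\epsilon\to0$ along a sequence completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lln}]
We work on the almost sure event of Theorem \ref{thm:lln} with $m_N=\sqrt N$. Part (b) follows from the continuity of $c$. Part (c) follows from this continuity, Lemma \ref{lem:calc}(d) and the bound $C_k\le N-k+1$.

If $\kappa\to0$, then $\gamma\sim\sqrt{2Nq}$ by Lemma \ref{lem:calc}(b). This gives one direction of (a). Otherwise, $\kappa\to\kappa_0\in(0,1]$ along a subsequence. If $\kappa_0<1$, the ratio of the two sides in (a) tends to $c(\kappa_0)/\sqrt{2H(\kappa_0)}\le\sqrt{1-\kappa_0}<1$. If $\kappa_0=1$, put $m:=N-k+1$. The ratio is then at most $m/\sqrt{2Nm\log(N/m)}$, which tends to zero.
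\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:calc}}\label{app}

We write $\varphi=\varphi_\kappa$. Direct computation gives
\[
\varphi'(\mu)=\tanh\mu-\kappa\coth\frac\mu2,\qquad\varphi''(\mu)=\frac1{\cosh^2\mu}+\frac\kappa{\cosh\mu-1}>0,
\]
and
\begin{equation}\label{eq:philow}
\varphi(\mu)=(1-\kappa)\log\cosh\mu-\kappa\log p_\mu\ge(1-\kappa)\log\cosh\mu+\frac\kappa{\cosh\mu}>0.
\end{equation}

(a) The derivative of $\varphi(\mu)/\mu$ has the sign of $f(\mu):=\mu\varphi'(\mu)-\varphi(\mu)$. We have $f'(\mu)=\mu\varphi''(\mu)>0$, $f(0+)=-\infty$ and $f(\infty)=(1-\kappa)\log2>0$. So $\lambda$ is the unique zero of $f$, and it is continuous in $\kappa$ by the implicit function theorem. It follows that $c(\kappa)=\varphi(\lambda)/\lambda=\varphi'(\lambda)$, which is positive by \eqref{eq:philow}. It is smaller than $\tanh\lambda<\lambda$ and than $\varphi'(\infty)=1-\kappa$. Finally, $\varphi'(\lambda)>0$ gives $\kappa<\tanh\lambda\tanh(\lambda/2)<\lambda^2/2$.

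(b) For fixed $a>0$ and $\kappa\to0$, Taylor expansion gives
\[
f\Big(a\sqrt{2\kappa\log(1/\kappa)}\Big)=(a^2-1+o(1))\,\kappa\log(1/\kappa).
\]
Hence $\lambda\sim\sqrt{2\kappa\log(1/\kappa)}$. In particular $\kappa/\lambda^2\to0$, so $c(\kappa)=\varphi'(\lambda)\sim\lambda$.

For $\kappa\to1$, fix $T>1$. By \eqref{eq:philow}, $\varphi(\mu)/\mu$ is at least $\kappa/(T\cosh T)$ for $\mu\le T$, and at least $(1-\kappa)(1-T^{-1}\log2)$ for $\mu>T$. Since $T$ is arbitrary and $c(\kappa)<1-\kappa$, we get $c(\kappa)\sim1-\kappa$.

(c) By (b), $\varphi''\to1$ uniformly on $[\lambda/2,\lambda]$ as $\kappa\to0$. For $\kappa$ in a compact subset of $(0,1)$ the claim follows by continuity.

(d) Put $\sigma:=\kappa/p_\lambda$. Then $c(\kappa)=(1-\sigma)\tanh\lambda$, so $\kappa<\sigma<1$. Also $\varphi(\lambda)=(1-\sigma)\log\cosh\lambda+\sigma H(\kappa/\sigma)$. The equation $f(\lambda)=0$ thus reads
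\[
(1-\sigma)(\lambda\tanh\lambda-\log\cosh\lambda)=\sigma H(\kappa/\sigma).
\]
Comparing derivatives shows that $\lambda\tanh\lambda-\log\cosh\lambda\ge\frac12\tanh^2\lambda$. The right-hand side is at most $H(\kappa)$ by concavity. Hence $c(\kappa)^2\le2(1-\sigma)H(\kappa)\le2(1-\kappa)H(\kappa)$.

Finally let $\mu_*:=\log(2+\sqrt3)$, so that $\cosh\mu_*=2$. Then $\varphi_\kappa(\mu_*)=\log2$ for every $\kappa$, and hence $c(\kappa)\le c_*$. Equality holds when $f(\mu_*)=0$, that is, when $\varphi_\kappa'(\mu_*)=\sqrt3\,(1/2-\kappa)$ equals $c_*$. This happens at $\kappa=1/2-c_*/\sqrt3=0.196\ldots$\qed

\end{document}
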